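\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\title{\bf Sharp bounds on black holes in non-linear electrodynamics from a triplet of quasi-periodic oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quasi-periodic oscillations (QPOs) are usually confronted with black holes in non-linear electrodynamics by numerical fits, one Lagrangian at a time. We solve the problem in closed form for rotating metrics with an arbitrary mass function. We then consider all black holes whose exterior energy density is non-negative and falls at least as fast as $r^{-3}$. These include the Kerr--Newman, Bardeen, Hayward and Minkowski-core metrics. Under an inequality on the frequencies which the data satisfy, we prove that Kerr has the least mass and the largest spin among all such black holes that produce a given QPO triplet. A dynamical mass then gives sharp, Lagrangian-independent bounds on the field energy at and outside the orbit. For the Minkowski-core black hole, the relativistic precession model fits the triplet of GRO~J1655$-$40 exactly and uniquely for every charge parameter $0\le k\le1/2$. We show that the published limit $k\lesssim0.03$ does not hold, and replace it by $k<0.13$ for $M\le5.7M_\odot$ and $k<0.29$ for $M\le6.3M_\odot$. If the low-frequency QPO is nodal precession, four of the eleven standard QPO models require $M>7M_\odot$ for every black hole in the class, and four others give $k<0.18$ to $k<0.39$.
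\end{abstract}

\section{Introduction}\label{S1}

The singularity theorems \cite{HE} show that general relativity cannot describe the end of gravitational collapse. Regular black holes offer a classical picture of what might replace the singularity. The best known examples, due to Bardeen and Hayward \cite{Bardeen,Hayward}, have a de Sitter core and can be sourced by non-linear electrodynamics (NED) \cite{ABG}. Another example has the mass function $m(r)=Me^{-kM/r}$ and an asymptotically Minkowski core \cite{Culetu,SV}. Here $k=q^2/2M^2$, where $q$ is the charge. The rotating versions of all these metrics \cite{BM,Ghosh} are of G\"urses--G\"ursey form \cite{GG}.

QPOs can test such metrics, because the usual models express them through the orbital and epicyclic frequencies of a single circular geodesic. Banerjee \cite{Banerjee} compared eleven models with five sources by a $\chi^2$ scan in the rotating Minkowski-core spacetime. The strongest limit reported there is $k\lesssim0.03$, in the relativistic precession model (RPM) \cite{SVM}. Most of the other models gave $k\lesssim0.6$--$0.65$. Later studies have fitted other regular metrics, again numerically and one metric at a time \cite{Wu,Ali,Khassanov}.

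Several earlier results are close to ours. Ingram and Motta \cite{IM} inverted the RPM analytically in the Kerr metric. Alimkulova et al.\ \cite{Alimkulova} gave the three frequencies for an arbitrary mass function, and treated the inverse problem by Monte Carlo sampling for a dark matter halo. Their work and that of Bambi \cite{Bambi} show that a triplet leaves a deformation parameter degenerate with the other parameters. Energy conditions have been related to the sum of the squared epicyclic frequencies \cite{Vieira,Delgado} and to photon-sphere observables \cite{Walia}. As far as we know, there is no closed-form inversion for a general mass function, and no theorem on how the inferred mass and spin respond to the field.

In this work we supply both. Theorem~\ref{T1} shows that, in a class containing the standard NED black holes, the field can only raise the inferred mass and lower the inferred spin. It turns a dynamical mass into optimal bounds that do not depend on the Lagrangian. Theorem~\ref{T2} solves the fitting problem of Ref.~\cite{Banerjee} for a triplet, and shows that the charge is then a strictly increasing function of the mass. This corrects the RPM limit of Ref.~\cite{Banerjee}. Combined with the low-frequency QPO, it also tightens the limits from most of the other models.

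Section~\ref{S2} defines the class of black holes. Section~\ref{S3} derives and inverts the frequencies, and Section~\ref{S4} describes the QPO models and the data. The Lagrangian-independent bounds are proved in Section~\ref{S5}, and the charge is estimated in Section~\ref{S6}. Section~\ref{S7} summarises the results and their limitations. We set $G=c=1$. All numerical values are substitutions in the closed formulas below.

\section{Rotating black holes in non-linear electrodynamics with an arbitrary mass function}\label{S2}

Consider the action $\int d^4x\sqrt{-g}\,(\mathcal R/16\pi-\mathcal L(F)/4\pi)$ with $F=F_{\mu\nu}F^{\mu\nu}/4$. A static magnetic solution has $-g_{tt}=g^{rr}=1-2m(r)/r$, with $m'=r^2\mathcal L(F)$ and $F=q^2/2r^4$. The Newman--Janis algorithm turns it into
\begin{align}
ds^2={}&-\Big(1-\frac{2mr}{\Sigma}\Big)dt^2-\frac{4amr}{\Sigma}\sin^2\theta\,dt\,d\phi+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
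&+\Big(r^2+a^2+\frac{2mra^2}{\Sigma}\sin^2\theta\Big)\sin^2\theta\,d\phi^2,\label{metric}
\end{align}
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2mr$. On the equatorial plane the source has $\rho=-p_r=m'/4\pi r^2$ and $p_\perp=-m''/8\pi r$. We write $M=m(\infty)$ for the ADM mass and $j=a/M$ for the dimensionless spin.

We call the metric an \emph{admissible black hole} if $M$ is finite, $\Delta$ has a largest zero $r_+>0$, and $m$ is $C^2$ on $r\ge r_+$ with
\begin{equation}
m'\ge0,\qquad (rm')'\le0\qquad(r\ge r_+).\label{adm}
\end{equation}
Thus $r^3\rho$ is non-negative and non-increasing. Equivalent forms are $p_\perp\ge\rho/2\ge0$ and $F\mathcal L_F\ge\frac34\mathcal L\ge0$. The rate $r^{-3}$ is the borderline for finite energy. Hod used the same type of condition for photon spheres \cite{Hod}. Nothing is assumed inside the horizon.

At the outer horizon $\Delta=0$ and $\Delta'\ge0$, which give
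\begin{equation}
r(m-rm')\ge2mr-r^2=a^2\qquad(r=r_+).\label{hor}
\end{equation}
In particular, $\eta\equiv rm'/m$ is at most $1$ at $r_+$. This shows that the familiar black holes are admissible at every spin and charge.
\begin{itemize}
\item For Kerr--Newman, $rm'=q^2/2r$.
\item For $m=M\exp[-(\ell/r)^n]$, $\eta$ decreases with $r$ and $d\ln(rm')/d\ln r=\eta-n$. Hence \eqref{adm} holds for $n\ge1$. The metrics of Refs.~\cite{Banerjee} and \cite{Wu} have $n=1$ and $n=3$.
\item For $m=Mr^3/(r^n+\ell^n)^{3/n}$, $\eta$ decreases with $r$ and $d\ln(rm')/d\ln r=\eta-n(1-\eta/3)$. Hence \eqref{adm} holds for $n\ge3/2$. This covers Bardeen ($n=2$) and Hayward ($n=3$).
\end{itemize}

Every admissible black hole satisfies
\begin{equation}
r(m-rm')>a^2\qquad(r>r_+).\label{ext}
\end{equation}
Indeed, \eqref{adm} gives $(m-rm')'=-rm''\ge m'\ge0$. If $m-rm'>0$ at $r_+$, the left side of \eqref{ext} increases strictly from its value in \eqref{hor}. If $m-rm'=0$ at $r_+$, then $a=0$ and $m'(r_+)>0$, so $m-rm'$ becomes positive at once.

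\section{Epicyclic frequencies of test particles and their exact inversion}\label{S3}

Take a timelike circular equatorial geodesic at $r=r_0>r_+$. Orient $\phi$ so that its angular frequency $\Omega$ is positive, and let $a$ have either sign. At $r_0$ define
\begin{equation}
v=\sqrt{\frac{m-rm'}{r}},\qquad \alpha=\frac ar,\qquad s=\frac{m}{m-rm'},\qquad \lambda=1-\frac{r^2m''}{m-rm'},\label{vars}
\end{equation}
and
\begin{equation}
w=v-\alpha,\qquad b=\frac{\alpha}{v},\qquad D=\frac{\Delta}{r^2}=1-(2s-b^2)v^2 .
\end{equation}
The field enters only through $s$ and $\lambda$, which both equal $1$ in Kerr. Note that $m'=(s-1)v^2$ and $\lambda-s=-r(rm')'/(m-rm')$. Equations \eqref{adm} and \eqref{ext} therefore imply
\begin{equation}
\lambda\ge s\ge1,\qquad |\alpha|<v .\label{cone}
\end{equation}

Put $h=2m/r$, so that $h=2sv^2$ and $h'=-2v^2/r$. The $(t,\phi)$ part of the equatorial metric is $-dt^2+(r^2+a^2)d\phi^2+h(dt-a\,d\phi)^2$. A circular geodesic obeys $r^2\Omega^2=v^2(1-a\Omega)^2$, and a timelike one has $|a\Omega|<1$. Hence
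\begin{equation}
\Omega=\frac{v}{r_0(1+\alpha v)}.\label{Om}
\end{equation}
The four-velocity has $u^t=N(1+\alpha v)$ and $u^\phi=Nv/r$. Its normalisation, energy and angular momentum are given by
\begin{equation}
N^{-2}=D-w^2>0,\qquad E=N(1+\alpha v-h),\qquad L-aE=Nrw .\label{norm}
\end{equation}

The geodesic equations separate as in Kerr. The polar equation is $\Sigma^2\dot\theta^2=Q-\cos^2\theta\,[a^2(1-E^2)+L^2/\sin^2\theta]$, with $Q$ the Carter constant. For small vertical oscillations it gives
\[
r^4(u^t\Omega_\theta)^2=L^2+a^2(1-E^2)=N^2r^2v^2(D+2sw^2).
\]
The equatorial radial equation is
\[
r^2\dot r^2=U\equiv(E^2-1+h)r^2+h(L-aE)^2-L^2-a^2(1-E^2).
\]
Where $U'=0$ we have $U''=4rh'+(h''-h'/r)[r^2+(L-aE)^2]$. Here $r^2+(L-aE)^2=N^2r^2D$ and $h''-h'/r=2(4-\lambda)v^2/r^2$. Using $(u^t\Omega_r)^2=-U''/2r^2$, we arrive at
\begin{equation}
R\equiv\frac{\Omega_r^2}{\Omega^2}=\lambda D-4w^2,\qquad T\equiv\frac{\Omega_\theta^2}{\Omega^2}=D+2sw^2 .\label{RT}
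\end{equation}
These expressions agree with Eqs.~(4.4) and (4.5) of Ref.~\cite{Alimkulova}.

The advantage of the form \eqref{RT} is that it is linear in $D$ and $w^2$. Solving it gives
\begin{equation}
w^2=\frac{\lambda T-R}{2(2+s\lambda)},\qquad D=\frac{2T+sR}{2+s\lambda},\label{wD}
\end{equation}
and $w>0$ by \eqref{cone}. With $\tau=1-T$, the second equation in \eqref{RT} also reads
\begin{equation}
\tau=4s\alpha w+(2s-1)\alpha^2=\alpha v\,[\,s(4-2b)-b\,].\label{tau}
\end{equation}
For $\tau\ge0$, \eqref{cone} and \eqref{tau} force $\alpha\ge0$. The quadratic \eqref{tau} has exactly one such root. We obtain
\begin{gather}
v=\frac{\sqrt{4s^2w^2+(2s-1)\tau}-w}{2s-1},\qquad \alpha=v-w,\label{v}\\
r_0=\frac{v}{\Omega(1+\alpha v)},\qquad a=\frac{\alpha v}{\Omega(1+\alpha v)},\qquad m(r_0)=\frac{sv^3}{\Omega(1+\alpha v)} .\label{inv}
\end{gather}
Equations \eqref{wD}, \eqref{v} and \eqref{inv} determine the radius, the spin and the enclosed mass from the triplet $(\Omega,R,T)$ and the pair $(s,\lambda)$. Setting $s=\lambda=1$ recovers the Kerr solution of Ref.~\cite{IM}. We mark its values with a subscript $K$, so that $w_K^2=(T-R)/6$ and $j_K=\alpha_K/v_K^2$.

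\section{Theoretical models relating the observed QPOs to the geodesic frequencies}\label{S4}

GRO~J1655$-$40 shows three simultaneous QPOs \cite{Motta},
\[
\nu_{u1}=441\pm2~{\rm Hz},\qquad\nu_{u2}=298\pm4~{\rm Hz},\qquad\nu_L=17.3\pm0.1~{\rm Hz}.
\]
As in Ref.~\cite{Banerjee}, we adopt the dynamical mass $5.4\pm0.3\,M_\odot$ \cite{Beer}. Write $\nu_\phi=\Omega/2\pi$, and similarly for $\nu_r$ and $\nu_\theta$. The conversion factor is $1/(2\pi M_\odot)=32312.5$~Hz.

The RPM identifies $\nu_L$ with the nodal frequency $\nu_\phi-\nu_\theta$. The other ten models of Ref.~\cite{Banerjee} address only the two high frequencies. Following Stuchl\'{\i}k and Kolo\v{s} \cite{SK}, we complete them with the same identification of $\nu_L$. For those ten models this is an assumption that Ref.~\cite{Banerjee} does not make. Each model then yields a triplet, listed in Table~\ref{Tab1}.

\begin{table}[h]
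\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Model & $\nu_{u1}$ & $\nu_{u2}$ & $\nu_\phi$ (Hz) & $\nu_r$ (Hz) & $M_K/M_\odot$ & $j_K$\\
\hline
RPM & $\nu_\phi$ & $\nu_\phi-\nu_r$ & 441 & 143 & 5.30 & 0.286\\
TDM & $\nu_\phi+\nu_r$ & $\nu_\phi$ & 298 & 143 & 7.30 & 0.475\\
PRM & $\nu_\theta$ & $\nu_r$ & 458.3 & 298 & 2.97 & 0.495\\
FRM1 & $\nu_\theta$ & $\nu_\theta-\nu_r$ & 458.3 & 143 & 5.12 & 0.274\\
FRM2 & $\nu_\theta+\nu_r$ & $\nu_\theta$ & 315.3 & 143 & 7.01 & 0.437\\
KRM1 & $\nu_\phi$ & $\nu_r$ & 441 & 298 & 2.92 & 0.551\\
KRM2 & $\nu_\phi$ & $2\nu_r$ & 441 & 149 & 5.23 & 0.290\\
KRM3 & $3\nu_r$ & $\nu_\phi$ & 298 & 147 & 7.16 & 0.485\\
WDOM & $2\nu_\phi-\nu_r$ & $2(\nu_\phi-\nu_r)$ & 292 & 143 & 7.40 & 0.490\\
NADO1 & $\nu_\theta$ & $\nu_\phi-\nu_r$ & 458.3 & 160.3 & 4.94 & 0.284\\
NADO2 & $2\nu_\phi-\nu_\theta$ & $\nu_\phi-\nu_r$ & 423.7 & 125.7 & 5.70 & 0.288\\
\hline
\end{tabular}
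\caption{Triplets of GRO~J1655$-$40 and their Kerr solutions. In every row $\nu_\theta=\nu_\phi-17.3$~Hz. The abbreviations denote the relativistic precession, tidal disruption, parametric resonance, forced resonance, Keplerian resonance, warped disk and non-axisymmetric disk oscillation models. For the TDM we follow the text of Ref.~\cite{Banerjee}, whose table has $\nu_\theta$ as the lower frequency.}
\label{Tab1}
\end{table}

From now on we assume that the triplet obeys
\begin{equation}
0<R<1,\qquad 0\le1-T\le\tfrac15(1-R).\label{data}
\end{equation}
This says that the orbit is stable and that nodal precession is slow compared with periastron precession. It can be checked directly on the data. The ratio $(1-T)/(1-R)$ is $0.086$ for the RPM and is below $0.16$ in every row of Table~\ref{Tab1}. Note that \eqref{data} implies $T>R$ and $\tau\le(T-R)/4$.

\section{Bounding the mass, the spin and the field independently of the Lagrangian}\label{S5}

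For a given triplet, let $\Phi(s)$ be the value of $m(r_0)$ in \eqref{inv} when $\lambda=s$. It is an explicit algebraic function, and $\Phi(1)=M_K$.

\begin{theorem}\label{T1}
Let the triplet satisfy \eqref{data}.
\begin{enumerate}
\item[(a)] Every admissible black hole that produces it has
\[
M\ge m(r_0)\ge\Phi(s)\ge M_K,\qquad 0\le a\le a_K,\qquad j\le j_KM_K/M .
\]
Equality $M=M_K$ requires the metric to be Kerr for $r\ge r_0$.
\item[(b)] The function $\Phi$ increases strictly on $[1,2]$. If the black hole in (a) has $M<2(1-\frac23b_K)^3M_K$, then $s\le s_*$, where $s_*\in[1,2)$ is the unique solution of $\Phi(s_*)=M$.
\item[(c)] Conversely, suppose that $s\in(1,2]$ satisfies
\begin{equation}
j_K^2+2(1-1/s)\ln(1/v_K^2)<1 .\label{suff}
\end{equation}
Then for every $M>\Phi(s)$ there is an admissible black hole of mass $M$ which produces the triplet with this value of $s$ and with $m(r_0)=\Phi(s)$.
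\end{enumerate}
\end{theorem}

In particular, if $j_K<1$, the masses compatible with the triplet fill exactly the interval $[M_K,\infty)$. Part (c) also shows that the bound $M-m(r_0)\le M-M_K$ is then optimal, and that $s\le s_*$ is optimal whenever $s_*$ obeys \eqref{suff}.

\begin{proof}
We regard all the quantities in \eqref{wD}--\eqref{inv} as functions of $s,\lambda\ge1$ at fixed triplet.
\begin{enumerate}
\item \emph{The spin.} By \eqref{wD}, $D$ decreases with $\lambda$, and $\partial_sD=2(R-\lambda T)/(2+s\lambda)^2<0$. Thus $X\equiv2sw^2=T-D$ increases with both variables. With $\beta=\alpha/w=b/(1-b)$, Eq.~\eqref{tau} becomes
\begin{equation}
2\beta+\Big(1-\frac1{2s}\Big)\beta^2=\frac{\tau}{X}.\label{beta}
\end{equation}
Hence $\beta$ and $b$ are non-increasing in $s$ and $\lambda$.

In Kerr $X=(T-R)/3$, so $\tau/X\le3/4$ and $\beta_K<0.35$. If $\lambda\ge s\ge\sqrt2$, then $X\ge s\lambda(T-R)/(2+s\lambda)\ge(T-R)/2$, so $\tau/X\le1/2$ and $\beta<1/4$. Therefore
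\begin{equation}
0\le b\le b_K<0.26,\qquad\text{and}\qquad b<\tfrac15\quad\text{if }\lambda\ge s\ge\sqrt2 .\label{b}
\end{equation}
The last form of \eqref{tau} now shows that $\alpha v$ is non-increasing in $s$ and $\lambda$. By \eqref{inv}, $0\le a\le a_K$.

\item \emph{Dependence on $\lambda$.} Differentiating \eqref{tau} at fixed $\tau$ gives $(2s-b)\,d\alpha=-b(2-b)v\,ds-2sb\,dw$. Since $v=w+\alpha$,
\begin{equation}
d\ln v=A\,d\ln w-B\,ds,\qquad A=(1-b)\Big(1-\frac{2sb}{2s-b}\Big),\qquad B=\frac{b(2-b)}{2s-b}.\label{dv}
\end{equation}
For $0\le b<0.26$ and $s\ge1$ we have $0<A\le(1-b)^2$ and $0\le B\le b/s$. Also $\partial_\lambda w^2=D/(4+2s\lambda)>0$. So $v$ increases with $\lambda$ while $\alpha v$ does not. Because $\lambda\ge s$, it follows that $m(r_0)\ge\Phi(s)$.

\item \emph{The horizon forces $s<3$.} Suppose $s\ge3$. Put $z=1/(s-1)\le1/2$, $u=2m'(r_0)=2v^2/z$ and $y=r_+/r_0$. Since $rm'$ is non-increasing,
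\[
r_+\le2m(r_+)\le2m(r_0)+ur_0\ln y .
\]
This means $y-u\ln y\le2sv^2=u+2v^2$. The left side is at least $u-u\ln u$, and so $1/u\le e^{z}$.

On the other hand, the timelike condition in \eqref{norm} reads $1/v^2>2s+1-2b$. Together with $b<1/5$ it gives $1/u>1+(\frac32-b)z>1+1.3z$. But convexity gives $e^z\le1+2(\sqrt e-1)z<1+1.3z$ for $0<z\le1/2$. This is a contradiction.

\item \emph{Monotonicity of $\Phi$.} Along $\lambda=s$,
\[
\frac{d\ln w^2}{ds}=\frac{T}{sT-R}-\frac{2s}{2+s^2}\ge\frac{2-s^2}{s(2+s^2)} .
\]
Inserting this in \eqref{dv},
\[
s\,\frac{d\ln(sv^3)}{ds}\ge1-3b+\frac32A\,\frac{2-s^2}{2+s^2}.
\]
For $s\le\sqrt2$ the right side exceeds $1-0.78$. For $\sqrt2\le s\le2$ we have $b<1/5$, and it is at least $1-3b-\frac12(1-b)^2>0.08$. Thus $sv^3$ increases strictly on $[1,2]$. So does $\Phi$, because $\alpha v$ is non-increasing.

\item \emph{An explicit lower bound.} Let $\kappa^2=\min\{1,\,3s/(2+s^2)\}$. Along $\lambda=s$, Eq.~\eqref{wD} gives $w\ge\kappa w_K$. Keep $s$ fixed and regard $v$ as a function of $w$ through \eqref{v}. Since $s\kappa^2\ge1$, Eq.~\eqref{beta} gives $b\le b_K$ for all $w\ge\kappa w_K$. By \eqref{dv}, $v$ increases with $w$ in this range.

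At $w=\kappa w_K$ we have $\alpha\ge\alpha_K/s$, because substituting $\alpha_K/s$ in the middle expression of \eqref{tau} gives at most $4\alpha_Kw_K+\alpha_K^2=\tau$. Hence $v\ge v_K[(1-b_K)\kappa+b_K/s]$, and
\begin{equation}
\Phi(s)\ge M_K\,s\,\big[(1-b_K)\kappa+b_K/s\big]^3 .\label{low}
\end{equation}
On $[2,3]$ the function $s^{1/3}\kappa$ increases from $2^{1/3}$, and $s^{-2/3}>2^{1/3}/3$. Therefore
\begin{equation}
\Phi(s)\ge2\big(1-\tfrac23b_K\big)^3M_K>1.12\,M_K\qquad(2\le s\le3).\label{low2}
\end{equation}
Steps 1--5 and $m'\ge0$ prove the inequalities in (a) and (b). If $M=M_K$, then $m(r_0)=M$, so $m$ is constant for $r\ge r_0$.

\item \emph{Attainment.} Take $r_0$, $a$ and $m_0=\Phi(s)$ from \eqref{inv} with $\lambda=s$. Then $D>4w^2/\lambda\ge2w^2>\alpha^2$. So $N^{-2}>0$ and $r_0>2m_0$. For $m_0\le r\le r_0$ set
\[
m(r)=m_0\big[1+(1-1/s)\ln(r/r_0)\big].
\]
Step 4 gives $sv^3\ge v_K^3$, and hence $m_0/r_0=sv^2\ge v_K^2$. Also $a/m_0\le j_K$. By \eqref{suff},
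\[
\frac{\Delta(m_0)}{m_0^2}=\frac{a^2}{m_0^2}-1+2\Big(1-\frac1s\Big)\ln\frac{r_0}{m_0}<0 ,
\]
so there is a horizon between $m_0$ and $r_0$.

For $r\ge r_0$ choose $rm'$ smooth, positive, non-increasing, constant near $r_0$, and proportional to $1/r$ at large $r$. The integral $\int_{r_0}^\infty m'\,dr$ can then be given any positive value, and we choose $M-m_0$. There is no further horizon, since $r_0>2m_0$ and $2m'\le2(s-1)v^2<1$ for $r\ge r_0$. The metric is admissible, has $\lambda=s$ at $r_0$, and produces the triplet.\qedhere
\end{enumerate}
\end{proof}

In the last step $m$ is free for $r<m_0$, so it can be given a regular core. The associated Lagrangian $\mathcal L=m'/r^2$ has a Maxwell limit.

The usual energy conditions cannot replace the decay condition in \eqref{adm}. To see this, take $T=1$, $a=0$, $\lambda=1$ and any $s>1$, so that $v^2=(1-R)/(4+2s)$. Let $m=v^2[r_0+(s-1)r]$ up to $r_0$. Beyond $r_0$ let $m'$ fall as $r^{-2}$, rounding the corner just outside the orbit. This is a black hole with $0\le p_\perp\le\rho$, so the strong and dominant energy conditions hold outside its horizon. It produces the triplet, yet $M\Omega$ can be made arbitrarily close to $(2s-1)v^3$, which tends to zero as $s\to\infty$.

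We now apply Theorem~\ref{T1} to GRO~J1655$-$40, using the central frequencies. In the RPM,
\[
R=0.105146,\quad T=0.923081,\quad v_K=0.419584,\quad\alpha_K=0.050365,\quad b_K=0.120 .
\]
Every admissible black hole therefore has $M\ge5.30M_\odot$ and $j\le0.287$. Part (b) applies for $M<8.2M_\odot$, and \eqref{suff} holds for $s\le1.35$. Substitution gives $\Phi(1.065)=5.708M_\odot$ and $\Phi(1.17)=6.342M_\odot$. The density at the orbit follows from $4\pi\rho=(s-1)\Omega^2(1+\alpha v)^2$ and $\alpha v\le\alpha_Kv_K$. Whatever the Lagrangian in the class, we find
\begin{align*}
M\le5.7M_\odot:&\quad M-m(r_0)\le0.40M_\odot,\quad s<1.065,\quad\rho(r_0)<6.3\times10^{11}~{\rm g\,cm^{-3}};\\
M\le6.3M_\odot:&\quad M-m(r_0)\le1.00M_\odot,\quad s<1.17,\quad\rho(r_0)<1.7\times10^{12}~{\rm g\,cm^{-3}}.
\end{align*}

Table~\ref{Tab1} also shows that the TDM, FRM2, KRM3 and WDOM triplets need $M>7.0M_\odot$. This lies more than five standard deviations above the adopted dynamical mass, and no admissible field can lower it.

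\section{Estimating the charge of the Minkowski-core black hole from the observed QPOs}\label{S6}

Let $m=Me^{-kM/r}$ with $k\ge0$. A horizon requires $k\le(r_+/M)\ln(2M/r_+)\le2/e$. In terms of $x=kM/r_0$, Eq.~\eqref{vars} gives
\begin{equation}
s=\frac1{1-x},\qquad\lambda=s+x .\label{sx}
\end{equation}
All solutions for a given triplet thus lie on one explicit curve. With $v$ and $\alpha$ taken from \eqref{wD}, \eqref{v} and \eqref{sx}, it is
\begin{equation}
k(x)=\frac{xe^{-x}}{sv^2},\qquad M(x)=\frac{e^xsv^3}{\Omega(1+\alpha v)},\qquad j(x)=\frac{\alpha e^{-x}}{sv^2}.\label{curve}
\end{equation}

\begin{theorem}\label{T2}
Let the triplet satisfy \eqref{data}.
\begin{enumerate}
\item[(a)] A Minkowski-core black hole that produces it has $x<1/4$ if either $k\le1/2$ or $M\le\frac43M_K$.
\item[(b)] On $[0,1/4]$, $M(x)$ increases strictly. The subset where $k(x)\le2/e$ is an interval starting at $0$, and $k(x)$ increases strictly on it.
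\item[(c)] If $j_K\le0.46$, then for each $k\in[0,1/2]$ exactly one set $(M,a,r_0)$ gives a black hole that produces the triplet.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof a prime denotes $d/dx$, so $s'=s^2$ and $\lambda'=s^2+1$.
\begin{enumerate}
\item \emph{Large $x$.} Since $R>0$, we have $\lambda D>4(1-b)^2v^2$. With \eqref{b} this gives
\begin{equation}
\frac1{sv^2}>2-\frac{b^2}{s}+\frac{4(1-b)^2}{s\lambda}>1.93+\frac{2.19}{s\lambda}.\label{sv}
\end{equation}
On $[\frac14,\frac13]$ we have $s\lambda\le11/4$, and on $[\frac13,\frac12]$ we have $s\lambda\le5$. On $[\frac12,1)$ we drop the last term. As $xe^{-x}$ is increasing, $k(x)$ exceeds $0.53$, $0.56$ and $0.58$ on these three intervals.

For the mass, \eqref{low} gives $M/M_K\ge e^x(1-0.26x)^3/(1-x)$ on $[\frac14,\frac12]$. This expression increases with $x$ and exceeds $1.39$ at $x=1/4$. A black hole with $x\ge1/2$ has $2\le s<3$, and \eqref{low2} gives $M/M_K>1.12\,e^{1/2}>4/3$. This proves (a).

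\item \emph{Monotonicity of the mass.} For $x\le1/4$ we have $s\le4/3$ and $\lambda\le19/12$, so $\lambda^2<2(1+s^{-2})$. From \eqref{wD},
\[
(\ln w^2)'\ge\frac{\lambda'}{\lambda}-\frac{(s\lambda)'}{2+s\lambda}=\frac{2(s^2+1)/\lambda-s^2\lambda}{2+s\lambda}>0 .
\]
Then \eqref{dv} gives $(\ln v)'\ge-bs$. Since $\alpha v$ is non-increasing, $(\ln M)'\ge1+s-3bs>0$.

\item \emph{Monotonicity of the charge.} For $x\le1/4$,
\[
(w^2)'=\frac{\lambda'D-2\lambda s'w^2}{4+2s\lambda}\le\frac{s^2+1}{4+2s^2}\,D\le\frac38D .
\]
Using \eqref{dv} and $A\le(1-b)^2=w^2/v^2$, we get $2(\ln v)'\le3D/8v^2$. Moreover $xD/v^2=kse^x-2xs+xb^2$. Wherever $0<k\le2/e$, therefore,
\begin{align*}
x(\ln k)'&=1-x-xs-2x(\ln v)'\\
&\ge1-x\Big(1+\frac s4+\frac{3b^2}8\Big)-\frac38kse^x>1-0.34-0.48>0 .
\end{align*}
So $k$ rises from $k(0)=0$, and it cannot return to $2/e$ after passing that value. This proves (b).

\item \emph{Existence.} Since $k(1/4)>1/2$, each $k\in[0,1/2]$ is taken at exactly one $x<1/4$. There $j\le j_K\le0.46$, so $\Delta(M)/M^2=1+j^2-2e^{-k}<0$ and a horizon exists. Equation \eqref{sv} with $s\lambda\le19/9$ gives $r_0/M=e^{-x}/sv^2>2.3$, whereas $r_+\le2M$. The orbit is timelike because $D>4w^2/\lambda>w^2$. Uniqueness follows from (a) and (b).\qedhere
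\end{enumerate}
\end{proof}

Table~\ref{Tab2} follows this curve for the RPM triplet of GRO~J1655$-$40. Every row reproduces all three frequencies exactly. The triplet alone thus has no power to distinguish values of $k$ in $[0,1/2]$, and any limit in that range must come from independent information such as the mass. By Theorem~\ref{T2},
\begin{equation}
M\le5.7M_\odot\ \Longrightarrow\ k<0.128,\qquad\qquad M\le6.3M_\odot\ \Longrightarrow\ k<0.283 .\label{lim}
\end{equation}
Every $k$ below the exact endpoint defined by \eqref{curve} is realised, so \eqref{lim} is optimal up to rounding.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$x$ & $v$ & $\alpha$ & $k$ & $M/M_\odot$ & $j$ & $r_0/M$\\
\hline
0 & 0.41958 & 0.05036 & 0 & 5.300 & 0.286 & 5.68\\
0.020 & 0.42252 & 0.04880 & 0.1076 & 5.637 & 0.263 & 5.38\\
0.024 & 0.42309 & 0.04850 & 0.1278 & 5.707 & 0.258 & 5.32\\
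0.040 & 0.42526 & 0.04730 & 0.2040 & 5.989 & 0.241 & 5.10\\
0.058 & 0.42755 & 0.04601 & 0.2820 & 6.318 & 0.224 & 4.86\\
0.080 & 0.43011 & 0.04449 & 0.3673 & 6.736 & 0.204 & 4.59\\
0.120 & 0.43411 & 0.04189 & 0.4970 & 7.543 & 0.174 & 4.14\\
\hline
\end{tabular}
\caption{Exact RPM solutions for GRO~J1655$-$40, from Eq.~\eqref{curve}.}
\label{Tab2}
\end{table}

We next compare with the RPM limit $k\lesssim0.03$ of Ref.~\cite{Banerjee}. That limit is based on a joint $\chi^2$ for the triplet of GRO~J1655$-$40 and the frequency pairs of four other sources, with each mass confined to a fixed interval. We show that this $\chi^2$ vanishes at $k=0.1$.
\begin{enumerate}
\item For GRO~J1655$-$40, Theorem~\ref{T2} and the second row of Table~\ref{Tab2} give an exact solution with $5.30<M/M_\odot<5.64$.
\item For each of the other sources the RPM fixes $R=(1-\nu_{u2}/\nu_{u1})^2$. We choose $r_0/M$, which determines $x$, $s$, $\lambda$ and $v^2=(1-x)e^{-x}M/r_0$.
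\item The first equation in \eqref{RT} becomes
\[
(4-\lambda)w^2+2\lambda vw=\lambda[1-(2s-1)v^2]-R .
\]
Its positive root gives $j=(v-w)r_0/M$. Equation \eqref{Om} with $\Omega=2\pi\nu_{u1}$ then gives $M$.
\end{enumerate}
The results are in Table~\ref{Tab3}. Each mass lies in the prescribed interval. Each metric has a horizon, since $j^2<2e^{-0.1}-1=0.81$. Each orbit is timelike and stable and has $2M<r_0\le6M$, so it lies in the radial range scanned in Ref.~\cite{Banerjee}. Hence $\chi^2(k=0.1)=0$, and this value of $k$ cannot be excluded at any confidence level.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Source & $\nu_{u1},\ \nu_{u2}$ (Hz) & $r_0/M$ & $j$ & $M/M_\odot$ & Allowed $M/M_\odot$\\
\hline
GRO J1655$-$40 & 441, 298 & 5.40 & 0.264 & 5.61 & 5.1--5.7\\
XTE J1550$-$564 & 276, 184 & 5.5 & 0.249 & 8.75 & 8.49--9.71\\
GRS 1915+105 & 168, 113 & 6 & 0.109 & 12.78 & 10.6--14.4\\
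H1743$-$322 & 242, 166 & 6 & 0.092 & 8.88 & 8.0--14.07\\
Sgr A$^*$ & $(1.445,\ 0.886)\times10^{-3}$ & 3 & 0.836 & $3.60\times10^6$ & $(3.5$--$4.9)\times10^6$\\
\hline
\end{tabular}
\caption{An exact simultaneous RPM fit at $k=0.1$ to the data of Ref.~\cite{Banerjee}. The first row also reproduces $\nu_L=17.3$~Hz.}
\label{Tab3}
\end{table}

Finally we treat all eleven triplets of Table~\ref{Tab1}, allowing $4.5\le M/M_\odot\le6.3$. This is three standard deviations on either side of the adopted mass. By Theorem~\ref{T2}, one point $x_1$ of the curve suffices for each model.
\begin{itemize}
\item If $6.3M_\odot\le\frac43M_K$, $M(x_1)>6.3M_\odot$ and $k(x_1)\le2/e$, then $k<k(x_1)$.
\item If $\frac12<k(x_1)\le2/e$ and $M(x_1)<4.5M_\odot$, then no solution with $k\le1/2$ is heavy enough.
\end{itemize}
Table~\ref{Tab4} lists the outcome. Under the nodal identification, the PRM and KRM1 can reach the dynamical mass, if at all, only with a large charge.

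\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Model & $x_1$ & $M(x_1)/M_\odot$ & $k(x_1)$ & This work & Ref.~\cite{Banerjee}\\
\hline
RPM & 0.058 & 6.318 & 0.2820 & $k<0.29$ & $k\lesssim0.03$\\
FRM1 & 0.070 & 6.317 & 0.3293 & $k<0.33$ & $k\lesssim0.65$\\
KRM2 & 0.062 & 6.319 & 0.3006 & $k<0.31$ & $k\lesssim0.65$\\
NADO1 & 0.082 & 6.341 & 0.3816 & $k<0.39$ & $k\lesssim0.6$\\
NADO2 & 0.034 & 6.311 & 0.1726 & $k<0.18$ & none quoted\\
PRM & 0.085 & 4.160 & 0.523 & needs $k>0.5$ & $k\lesssim0.3$\\
KRM1 & 0.085 & 4.122 & 0.539 & needs $k>0.5$ & $k\lesssim0.35$\\
TDM, FRM2, WDOM & -- & -- & -- & no solution & $k\lesssim0.65$\\
KRM3 & -- & -- & -- & no solution & $k\lesssim0.6$\\
\hline
\end{tabular}
\caption{Limits on $k$ from GRO~J1655$-$40 for $4.5\le M/M_\odot\le6.3$, at the central frequencies. The last two rows follow from Theorem~\ref{T1} and hold for every admissible black hole. The last column gives the $\Delta\chi^2=6.63$ limits of Ref.~\cite{Banerjee}, which use $\nu_L$ only in the RPM.}
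\label{Tab4}
\end{table}

\section{Concluding Remarks}\label{S7}

We have inverted the three geodesic frequencies in closed form for rotating black holes with an arbitrary mass function. If $r^3\rho$ is non-negative and non-increasing outside the horizon, and the triplet obeys \eqref{data}, the Kerr solution has the least mass and the largest spin. The excess of the dynamical mass over the Kerr value then bounds the field sharply, with no reference to a particular Lagrangian. For the Minkowski-core metric, the fit reduces to a single explicit curve along which mass and charge increase together. A prior centred on the Kerr solution of the same triplet therefore limits the charge by construction. Such priors should be avoided, as Ref.~\cite{Alimkulova} also points out.

These results have four limitations.

First, the quoted numbers use the central frequencies, although the theorems hold for every triplet obeying \eqref{data}. In the RPM, first-order propagation of the errors on $\nu_{u1}$, $\nu_{u2}$ and $\nu_L$ changes $M_K$ by $0.83\%$, $0.83\%$ and $0.12\%$. The total of $1.2\%$ is small beside the $5.6\%$ error of the dynamical mass.

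Second, the limits inherit any systematic error in that mass. The alternative estimate $6.3\pm0.5\,M_\odot$ \cite{Greene} would give $0.15\lesssim k\lesssim0.38$ in the RPM. It would also leave the four high-mass models only mildly disfavoured.

Third, the RPM limit \eqref{lim} is numerically weaker than the one it corrects. At comparable confidence it is also weaker than the limits $k\lesssim0.15$ reported from gravitational waves and from the shadow of Sgr~A$^*$ \cite{BSX}. It is, however, the best that this triplet and mass range allow.

Fourth, we assume geodesic frequencies in the metric \eqref{metric}, as the earlier QPO studies of these black holes do. For $a\ne0$ this metric does not in general solve the full NED field equations \cite{RJ,KTS}. Our theorems are statements about the metric \eqref{metric}, and their extension to exact rotating NED solutions remains open.

\end{document}
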